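\documentclass{amsart}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{claim}{Claim}

\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\bS}{\mathbf{\Sigma}^0}
\newcommand{\bP}{\mathbf{\Pi}^0}
\newcommand{\bD}{\mathbf{\Delta}^0}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\full}{full}

\begin{document}

\title{On the rank of a Fubini sum of ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

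\begin{abstract}
The rank $\rk(\I)$ of an analytic ideal $\I$ measures the Borel class needed to separate $\I$ from its dual filter. G.~Debs and J.~Saint Raymond [Fund. Math. 204 (2009)] placed the rank of a Fubini product $\I\otimes\J$ between $\rk(\J)+\rk(\I)$ and $\rk(\J)+1+\rk(\I)$. We close this gap by proving that the first value is always the right one. More generally, we give an exact formula for the rank of every Fubini sum of analytic ideals, with no restriction on the ranks of the summands.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a countably infinite set. By an \emph{ideal on $X$} we mean a hereditary family $\I\subseteq\cP(X)$ which is closed under finite unions, contains every finite set and does not contain $X$. Its \emph{dual filter} is $\I^\star=\{X\setminus A:\ A\in\I\}$. Topological notions in $\cP(X)$ refer to the product topology of $2^X$.

A set $S$ \emph{separates} $P$ from $Q$ if it contains $P$ and misses $Q$. By Lusin's separation theorem, an analytic ideal $\I$ is separated from $\I^\star$ by some Borel set. The \emph{(Borel separation) rank} of $\I$, introduced by G.~Debs and J.~Saint Raymond in \cite{Debs}, is the ordinal:
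$$\rk(\I)=\min\left\{\alpha<\omega_1:\ \text{some }\bS_{1+\alpha}\text{ set separates }\I\text{ from }\I^\star\right\}.$$
It is at least $1$, because $\I^\star$ is dense. The ideal $\Fin$ of finite subsets of $\omega$ has rank $1$.

We are interested in the behaviour of the rank under the standard ways of building new ideals from old ones. Let $\I$ be an ideal on $X$ and, for each $x\in X$, let $\J_x$ be an ideal on $Y_x$. Write $A_{(x)}=\{y:\ (x,y)\in A\}$. Then:
\begin{itemize}
\item the \emph{Fubini sum} of the ideals $\J_x$ over $\I$ is:
$$\sum\nolimits_{\I}\J_x=\Big\{A\subseteq\bigcup_{x\in X}\{x\}\times Y_x:\ \{x\in X:\ A_{(x)}\notin\J_x\}\in\I\Big\};$$
\item if $\J_x=\J$ for all $x$, this sum is the \emph{Fubini product} $\I\otimes\J$, and Fubini powers are given by $\I^1=\I$ and $\I^{n+1}=\I\otimes\I^n$;
\item if $Y_x=Y$ for all $x$, the \emph{$\I$-limit} of the ideals $\J_x$ is:
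$$\lim\nolimits_{\I}\J_x=\left\{A\subseteq Y:\ \{x\in X:\ A\notin\J_x\}\in\I\right\}.$$
\end{itemize}
Applied to analytic ideals, these operations give analytic ideals.

It is proved in \cite{Debs} (in the language of filters) that if $\rk(\I)=\alpha$ and $\rk(\J_x)=\beta$ for all $x$, then:
$$\beta+\alpha\leq\rk\left(\sum\nolimits_{\I}\J_x\right)\leq\beta+1+\alpha.$$
The two bounds agree for infinite $\alpha$ and differ for every finite $\alpha$. This leaves the following problem.

\begin{problem}
\label{problem}
Is $\rk(\I\otimes\J)=\rk(\J)+\rk(\I)$ for all analytic ideals $\I$ and $\J$? More generally, what is the rank of a Fubini sum of analytic ideals?
\end{problem}

The closest earlier result is due to A.~Kwela and I.~Rec\l aw \cite{KR}, who showed that the lower bound is the exact value when $\I$ is a Borel ideal of rank $1$. As far as we know, the problem has stayed open for each finite $\alpha\geq 2$, even for $\J=\Fin$. A related question, about ranks of certain transfinite iterations of a Borel ideal, appears in \cite[Problem 9.7]{Pelayo}.

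We solve both parts of Problem \ref{problem} in Theorem \ref{main}. The answer to the first one is positive. For the second one we use a version of the Borel hierarchy of $\cP(X)$ in which the coordinate $x$ becomes available only at the level $\rk(\J_x)$. The rank of $\sum_{\I}\J_x$ turns out to be the first level of this hierarchy at which $\I$ can be separated from $\I^\star$. We also obtain the optimal upper bound for ranks of $\I$-limits.

The interest in ranks comes from pointwise convergence along ideals (see \cite{Debs}, \cite{LR} and \cite{Solecki}). A real function $f$ is the \emph{$\I$-limit} of functions $f_x$, $x\in X$, if $\{x:\ |f_x(z)-f(z)|\geq\varepsilon\}\in\I$ for all $z$ and all $\varepsilon>0$. An $\I$-limit of $\J$-limits is clearly an $(\I\otimes\J)$-limit. The converse is not clear, since the inner limits of an $(\I\otimes\J)$-convergent double sequence need not exist. In Corollary \ref{iterated} we show that, starting from continuous functions on a zero-dimensional Polish space, the two procedures nevertheless give the same class.

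The extra $1$ in the bound $\beta+1+\alpha$ has a similar source. A section $A_{(x)}$ may lie neither in $\J_x$ nor in $\J_x^\star$, and assigning such sections to one of the two sides costs a Borel class. We recover this class by choosing the assignment as in the proof of the low basis theorem of C.~Jockusch and R.~Soare \cite{JS} (see \cite{BBP} for its uniform version and \cite{SR} for a selection argument of the same kind in descriptive set theory). For the lower bound we use Baire category on spaces of labelled well-founded trees. The idea of exchanging the part of high rank of a finite labelling comes from the forcings of J.~Steel \cite{Steel} and A.~Miller \cite{Miller}.

Apart from standard facts from \cite{Kechris}, the proof of Theorem \ref{main} uses only the following result of A.~Louveau and J.~Saint Raymond.

\begin{theorem}[{\cite{LSR}; see also \cite[28.19]{Kechris}}]
\label{LSR}
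Let $P$ and $Q$ be disjoint analytic subsets of a Polish space and let $1\leq\xi<\omega_1$. If no $\bS_\xi$ set separates $P$ from $Q$, then for every $\bP_\xi$ set $C\subseteq 2^\omega$ there is a continuous map $g$ on $2^\omega$ with $g[C]\subseteq P$ and $g[2^\omega\setminus C]\subseteq Q$.
\end{theorem}

\section{The formula}

First we define the hierarchy in which the answer is expressed.

\begin{definition}
\label{def}
A \emph{weight} on $X$ is a function $w:X\to\omega_1\setminus\{0\}$. Given a weight $w$, define families $\cB_\gamma$ and $\Gamma_\gamma$ of subsets of $\cP(X)$ by recursion on $\gamma<\omega_1$:
\begin{itemize}
\item $\cB_\gamma$ is the algebra generated by $\bigcup_{\delta<\gamma}\Gamma_\delta$ and the sets $\{A\subseteq X:\ x\in A\}$ with $w(x)\leq\gamma$;
\item $\Gamma_\gamma$ consists of all countable unions of members of $\cB_\gamma$.
\end{itemize}
The \emph{weighted rank} of an analytic ideal $\I$ on $X$ is:
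$$\rk_w(\I)=\min\left\{\gamma<\omega_1:\ \text{some member of }\Gamma_\gamma\text{ separates }\I\text{ from }\I^\star\right\}.$$
\end{definition}

The families $\Gamma_\gamma$ increase and their union is the Borel $\sigma$-algebra, so $\rk_w(\I)$ is well defined. Whether $A$ belongs to a given member of $\Gamma_\gamma$ depends only on $A\cap\{x:\ w(x)\leq\gamma\}$. In particular, $\Gamma_0=\{\emptyset,\cP(X)\}$.

\begin{proposition}
\label{constant}
Suppose that $w(x)\leq\beta<\omega_1$ for all $x\in X$ and that $\{x:\ w(x)\leq\gamma\}$ is finite for each $\gamma<\beta$. Then $\rk_w(\I)=\beta+\rk(\I)$ for every analytic ideal $\I$ on $X$.
\end{proposition}

\begin{proof}
For $\gamma<\beta$ the members of $\Gamma_\gamma$ depend on finitely many coordinates. Hence they are clopen and do not separate $\I$ from $\I^\star$. It also follows that $\cB_\beta$ is the algebra of all clopen sets. Thus $\Gamma_\beta=\bS_1$ and, by induction, $\Gamma_{\beta+\gamma}=\bS_{1+\gamma}$ for all $\gamma<\omega_1$.
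\end{proof}

The next lemma is a topological form of the low basis argument from \cite{JS}. Let $Z$ be a metrizable space, $\Omega$ a nonempty compact space and $1\leq\xi<\omega_1$. Call $O\subseteq Z\times\Omega$ a \emph{$\xi$-set} if $O=\bigcup_{m\in\omega}E_m\times C_m$, where each $E_m$ is $\bS_\xi$ and each $C_m$ is open. For such $O$ the set:
$$\full(O)=\{z\in Z:\ O_{(z)}=\Omega\}$$
is $\bS_\xi$. Indeed, by compactness it is the union of the sets $\bigcap_{m\in M}E_m$ over all finite $M\subseteq\omega$ with $\bigcup_{m\in M}C_m=\Omega$.

\begin{lemma}
\label{low}
Let $O$ and $O_n$, for $n\in\omega$, be $\xi$-sets in $Z\times\Omega$ with $\full(O)=\emptyset$. Then there is $h:Z\to\Omega$ such that $(z,h(z))\notin O$ for all $z\in Z$ and $\{z:\ (z,h(z))\in O_n\}$ is $\bD_{\xi+1}$ for all $n\in\omega$.
\end{lemma}

\begin{proof}
For finite $s\subseteq\omega$ let $F_s=\full(O\cup\bigcup_{n\in s}O_n)$. Given $z\in Z$, put $s_0(z)=\emptyset$ and:
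$$s_{n+1}(z)=\begin{cases}s_n(z)\cup\{n\}&\text{if }z\notin F_{s_n(z)\cup\{n\}},\\ s_n(z)&\text{otherwise.}\end{cases}$$
Let $s(z)=\bigcup_n s_n(z)$. We have $z\notin F_{s_n(z)}$ for all $n$, so by compactness there is a point $h(z)$ outside $O_{(z)}\cup\bigcup_{n\in s(z)}(O_n)_{(z)}$. If $n\notin s(z)$, then $z\in F_{s_n(z)\cup\{n\}}$, which forces $(z,h(z))\in O_n$. Therefore:
$$\{z:\ (z,h(z))\in O_n\}=\{z:\ n\notin s_{n+1}(z)\}.$$
The latter is a finite Boolean combination of the $\bS_\xi$ sets $F_s$ with $s\subseteq\{0,\ldots,n\}$.
\end{proof}

\begin{lemma}
\label{upper}
Let $\I$ be an analytic ideal on $X$ and $w$ a weight on $X$. If $\J_x$, for $x\in X$, are analytic ideals on one set $Y$ and $\rk(\J_x)\leq w(x)$ for all $x$, then $\rk(\lim_{\I}\J_x)\leq\rk_w(\I)$.
\end{lemma}

\begin{proof}
Put $Z=\cP(Y)$, $\mathcal{L}=\lim_{\I}\J_x$ and $\rho=\rk_w(\I)$. Fix $S\in\Gamma_\rho$ separating $\I$ from $\I^\star$.

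For each $x$ there is a $\bS_{1+w(x)}$ set separating $\J_x$ from $\J_x^\star$. Its image under the map $z\mapsto Y\setminus z$ separates $\J_x^\star$ from $\J_x$. The reduction property (\cite[22.16]{Kechris}), applied to these two sets, gives disjoint $\bS_{1+w(x)}$ sets $U^0_x\supseteq\J_x$ and $U^1_x\supseteq\J^\star_x$. For $z\in Z$ define:
$$K(z)=\left\{B\subseteq X:\ \forall_{x\in X}\ \left(z\in U^0_x\Rightarrow x\notin B\right)\text{ and }\left(z\in U^1_x\Rightarrow x\in B\right)\right\}.$$
This set is nonempty. Each of its members contains $\{x:\ z\in\J_x^\star\}$ and is contained in $\{x:\ z\notin\J_x\}$. Hence:
\begin{equation}
\label{eqK}
z\in\mathcal{L}\ \Longrightarrow\ K(z)\subseteq S,\qquad z\in\mathcal{L}^\star\ \Longrightarrow\ K(z)\cap S=\emptyset.
\end{equation}
Let $X_\gamma=\{x:\ w(x)=\gamma\}$ (this set may be empty) and $K_\gamma(z)=\{B\cap X_\gamma:\ B\in K(z)\}$. The conditions defining $K(z)$ concern single coordinates, so $B\in K(z)$ if and only if $B\cap X_\gamma\in K_\gamma(z)$ for all $\gamma$. Moreover,
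\begin{equation*}
\begin{split}
O^\gamma & =\{(z,B)\in Z\times\cP(X_\gamma):\ B\notin K_\gamma(z)\}\\
& =\bigcup_{x\in X_\gamma}\left(U^0_x\times\{B:\ x\in B\}\right)\cup\left(U^1_x\times\{B:\ x\notin B\}\right)
\end{split}
\end{equation*}
is a $(1+\gamma)$-set with $\full(O^\gamma)=\emptyset$.

By Definition \ref{def}, each $G\in\Gamma_\gamma$ can be written as:
\begin{equation}
\label{eqG}
G=\bigcup_{m\in\omega}\{B\in D_m:\ B\cap X_\gamma\in C_m\},
\end{equation}
where $C_m$ is clopen in $\cP(X_\gamma)$ and $D_m$ is in the algebra generated by $\bigcup_{\delta<\gamma}\Gamma_\delta$. Such a representation involves only countably many sets from the lower levels. Start with $S$ and keep collecting these sets. We get countable families $\cG_\gamma\subseteq\Gamma_\gamma$, for $\gamma\leq\rho$, such that $S\in\cG_\rho$ and each $G\in\cG_\gamma$ has a representation \eqref{eqG} with all $D_m$ in the algebra generated by $\bigcup_{\delta<\gamma}\cG_\delta$.

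By recursion on $\gamma<\rho$ we will choose maps $h_\gamma:Z\to\cP(X_\gamma)$. Writing $g_\gamma(z)=\bigcup_{\delta<\gamma}h_\delta(z)$, we require that:
\begin{itemize}
\item[(a)] $h_\gamma(z)\in K_\gamma(z)$ for all $z\in Z$;
\item[(b)] $g_{\gamma+1}^{-1}[G]$ is $\bD_{1+\gamma+1}$ for all $G\in\cG_\gamma$.
\end{itemize}

Let $\gamma\leq\rho$ and suppose that $h_\delta$ has been chosen for all $\delta<\gamma$. If $\delta<\gamma$ and $G\in\cG_\delta$, then $G$ depends only on coordinates of weight at most $\delta$. So $g_\gamma^{-1}[G]=g_{\delta+1}^{-1}[G]$, and this set is $\bD_{1+\gamma}$ by (b). Consequently, for every $G\in\cG_\gamma$, represented as in \eqref{eqG},
$$\widehat{G}=\{(z,B)\in Z\times\cP(X_\gamma):\ g_\gamma(z)\cup B\in G\}=\bigcup_{m\in\omega}g_\gamma^{-1}[D_m]\times C_m$$
is a $(1+\gamma)$-set. If $\gamma<\rho$, then Lemma \ref{low}, applied to $O^\gamma$ and the sets $\widehat{G}$ for $G\in\cG_\gamma$, gives $h_\gamma$ satisfying (a) and (b). This completes the recursion.

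For $\gamma=\rho$ the previous paragraph shows that $\widehat{S}$ is a $(1+\rho)$-set. Thus:
$$R=\full(O^\rho\cup\widehat{S})=\left\{z\in Z:\ \forall_{B\in K_\rho(z)}\ g_\rho(z)\cup B\in S\right\}$$
is $\bS_{1+\rho}$. By (a), for every $B\in K_\rho(z)$ the set $g_\rho(z)\cup B$ agrees with some member of $K(z)$ on all coordinates of weight at most $\rho$, and $S$ depends only on these coordinates. As $K_\rho(z)\neq\emptyset$, it follows from \eqref{eqK} that $R$ separates $\mathcal{L}$ from $\mathcal{L}^\star$.
\end{proof}

We turn to the lower bound. The only information about the summands that it needs is the next lemma, a variant of the result from \cite{Debs} that functions of Borel class $\rk(\J)$ on $2^\omega$ are $\J$-limits of continuous functions.

\begin{lemma}
\label{list}
Let $\J$ be an analytic ideal on $Y$ and let $C_n\subseteq 2^\omega$, for $n\in\omega$, be sets from $\bigcup_{\gamma<\rk(\J)}\bP_{1+\gamma}$. Then there is a continuous $f:2^\omega\to\cP(Y)$ such that for each $u\in\bigcup_n C_n$ we have $f(u)\in\J^\star$ if the least $n$ with $u\in C_n$ is odd, and $f(u)\in\J$ if it is even.
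\end{lemma}

\begin{proof}
We may assume that $Y=\omega$. Complementation is a homeomorphism exchanging $\J$ and $\J^\star$, so for $\gamma<\rk(\J)$ no $\bS_{1+\gamma}$ set separates $\J^\star$ from $\J$. By Theorem \ref{LSR}, there are continuous maps $g_n$ with $g_n[C_n]\subseteq\J^\star$ and $g_n[2^\omega\setminus C_n]\subseteq\J$. Put $k$ into $f(u)$ if there is $n\leq k$ with $k\in g_n(u)$ and the least such $n$ is odd. Then $f$ is continuous. If $n$ is the least number with $u\in C_n$, then:
$$\{k\in g_n(u):\ k\geq n\}\setminus\bigcup_{m<n}g_m(u)\in\J^\star.$$
This set is contained in $f(u)$ for odd $n$ and disjoint from $f(u)$ for even $n$.
\end{proof}

\begin{lemma}
\label{lower}
Let $\I$ be an analytic ideal on $X$, let $\J_x$, for $x\in X$, be analytic ideals and let $w(x)=\rk(\J_x)$. Then $\rk_w(\I)\leq\rk(\sum_{\I}\J_x)$.
\end{lemma}

\begin{proof}
Let $\rho=\rk(\sum_{\I}\J_x)$. We will code subsets of $X$ by labellings of a well-founded forest and then transfer a separating set from the codes to $\cP(X)$.

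Fix a countable ordinal $\theta$ greater than $1+\rho$ and all $1+w(x)$. Fix also injections $e:\theta\to\omega$, with $e(0)=0$, and $c:X\times\omega^{<\omega}\to\omega$. We define a set of \emph{nodes} $T\subseteq X\times\omega^{<\omega}$ together with ordinals $r(t)<r^+(t)$ for $t\in T$:
\begin{itemize}
\item for all $x\in X$ and $n\in\omega$ the \emph{top node} $(x,n)$ belongs to $T$, and $r^+(x,n)=1+w(x)$;
\item $r(t)=\max\{\eta<r^+(t):\ e(\eta)\leq c(t)\}$ for every $t\in T$ (this is the maximum of a finite set containing $0$);
\item if $r(t)=0$, then $t$ is a \emph{leaf}; otherwise its \emph{children} $t^\frown(n)$, for $n\in\omega$, belong to $T$ and $r^+(t^\frown(n))=r(t)$.
\end{itemize}
The purpose of this choice of $r$ is that for each $\nu<\theta$ the set:
$$N_\nu=\{t\in T:\ r(t)<\nu<r^+(t)\}$$
is finite. Indeed, $t\in N_\nu$ implies $c(t)<e(\nu)$.

Let $L$ be the set of leaves. It is countably infinite. A \emph{labelling} is a function $\ell:T\to 2$ such that a node which is not a leaf has value $1$ exactly when all its children have value $0$. Every $u\in 2^L$ extends to a unique labelling $\ell_u$. By induction on $r(t)$, the set $C_t=\{u\in 2^L:\ \ell_u(t)=1\}$ is clopen if $t$ is a leaf and $\bP_{r(t)}$ otherwise.

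For $A\subseteq X$ let $\Lambda_A$ be the set of labellings $\ell$ such that for every $x\in X$ there is $n$ with $\ell(x,n)=1$, and the least such $n$ is odd if and only if $x\in A$. This is a $G_\delta$ subset of $2^T$, so it is a Polish space.

Since $r(x,n)<1+w(x)$ and $w(x)\geq 1$, Lemma \ref{list} applies to $\J_x$ and the sets $C_{(x,n)}$, $n\in\omega$. Let $f_x$ be the resulting map on $2^L$ and put $f(u)=\bigcup_{x\in X}\{x\}\times f_x(u)$. The map $f$ is continuous. If $\ell\in\Lambda_A$, then $f_x(\ell\restriction L)$ belongs to $\J^\star_x$ for $x\in A$ and to $\J_x$ for $x\notin A$. Take a $\bS_{1+\rho}$ set separating $\sum_{\I}\J_x$ from its dual filter and let $D$ be the complement of its preimage under $f$. Then $D$ is $\bP_{1+\rho}$ and for all $\ell\in\Lambda_A$ we have:
\begin{equation}
\label{eqD}
A\in\I\ \Longrightarrow\ \ell\restriction L\notin D,\qquad A\in\I^\star\ \Longrightarrow\ \ell\restriction L\in D.
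\end{equation}

A \emph{condition} is a finite partial function $p$ from $T$ to $2$ such that:
\begin{itemize}
\item[(C1)] a node and its child never both have value $1$;
\item[(C2)] if $p(x,n)=1$, then $(x,m)\in\dom p$ for all $m<n$.
\end{itemize}
We say that $p$ \emph{accepts} (\emph{rejects}) $x$ if the least $n$ with $p(x,n)=1$ exists and is odd (even). A set $A\subseteq X$ \emph{fits} $p$ if it contains all points accepted by $p$ and no point rejected by $p$. Let $\Lambda_A(p)=\{\ell\in\Lambda_A:\ p\subseteq\ell\}$.

\begin{claim}
\label{nonempty}
$\Lambda_A(p)\neq\emptyset$ if and only if $A$ fits $p$.
\end{claim}

\begin{proof}
Necessity follows from (C2). Assume that $A$ fits $p$. Let $T'$ be the finite set consisting of the nodes from $\dom p$ and their ancestors. Let $\ell$ be equal to $p$ on $\dom p$ and to $0$ on $T'\setminus\dom p$. For each $x$ which is neither accepted nor rejected, choose one top node $(x,n)\notin T'$, with $n$ odd if and only if $x\in A$, and give it value $1$. Give value $0$ to all other top nodes outside $T'$. Finally, going downwards, give each remaining node the value opposite to that of its parent.

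By (C1) and the construction, all children of a node of value $1$ have value $0$. A node of value $0$ which is not a leaf has a child outside $T'$, and this child has value $1$. So $\ell$ is a labelling, and our choice at the top nodes gives $\ell\in\Lambda_A(p)$.
\end{proof}

Every finite part of a labelling $\ell$ is contained in a condition $q\subseteq\ell$. Hence, if $A$ fits $p$, then the sets $\Lambda_A(q)$, where $q\supseteq p$ is a condition and $A$ fits $q$, form a base of nonempty open sets of $\Lambda_A(p)$. For such $A$ and $p$ and a Borel set $E\subseteq 2^L$, write $p\Vdash_A E$ if $\{\ell\in\Lambda_A(p):\ \ell\restriction L\in E\}$ is comeager in $\Lambda_A(p)$.

Call a condition $p$ \emph{$\nu$-complete} if $N_\nu\subseteq\dom p$. By $p_{<\nu}$ and $p_{\leq\nu}$ we denote the restrictions of $p$ to the nodes $t$ with $r(t)<\nu$ and $r(t)\leq\nu$, respectively. Let $M_\gamma(q)$ be the set of all $A\subseteq X$ which, among the points of weight at most $\gamma$, contain all those accepted by $q$ and none of those rejected by $q$. As $q$ is finite, $M_\gamma(q)\in\cB_\gamma$.

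\begin{claim}
\label{exchange}
Let $\nu=1+\gamma<\theta$. Suppose that $p$ is a $\nu$-complete condition, $q\supseteq p_{\leq\nu}$ is a condition, $A$ fits $p$ and $A\in M_\gamma(q)$. Then $q'=p\cup q_{<\nu}$ is a condition, $q'_{<\nu}=q_{<\nu}$ and $A$ fits $q'$.
\end{claim}

\begin{proof}
Since $p_{<\nu}\subseteq q$, the set $q'$ is a function and $q'_{<\nu}=q_{<\nu}$.

To check (C1), suppose that $s$ is a child of $t$ and $q'(s)=q'(t)=1$. If $r(t)<\nu$, then both values come from $q$, which is impossible. So $r(t)\geq\nu$ and $p(t)=1$. As $p$ satisfies (C1), we have $s\notin\dom p$, and therefore $r(s)<\nu$ and $q(s)=1$. Two cases remain:
\begin{itemize}
\item If $r(t)=\nu$, then $q(t)=1$ by $p_{\leq\nu}\subseteq q$, contrary to (C1) for $q$.
\item If $r(t)>\nu$, then $s\in N_\nu\subseteq\dom p$, again a contradiction.
\end{itemize}

Now fix $x\in X$. If $w(x)\leq\gamma$, then $r(x,n)<\nu$ for all $n$, so $q'$ and $q$ have the same restriction to $\{(x,n):\ n\in\omega\}$. If $w(x)>\gamma$, then each $(x,n)$ with $r(x,n)<\nu$ lies in $N_\nu\subseteq\dom p$, so $q'$ and $p$ have the same restriction to this set. It follows that $q'$ satisfies (C2) and that $A$ fits $q'$.
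\end{proof}

\begin{claim}
\label{definable}
Let $\nu=1+\gamma<\theta$, let $E\subseteq 2^L$ be $\bP_\nu$ and let $a$ be a finite partial function from $T$ to $2$. There is $H_\gamma(E,a)\in\Gamma_\gamma$ such that for every $\nu$-complete condition $p$ with $p_{\leq\nu}=a$ and every $A$ fitting $p$ we have:
$$p\nVdash_A E\ \Longleftrightarrow\ A\in H_\gamma(E,a).$$
\end{claim}

\begin{proof}
We use induction on $\gamma$. In both cases below, $p$ and $A$ are as in the statement.

Let $\gamma=0$, so that $E$ is closed. Put $H_0(E,a)=\cP(X)$ if there is a condition $q\supseteq a$ such that no member of $E$ extends $q_{<1}$, and $H_0(E,a)=\emptyset$ otherwise. If $p\nVdash_A E$, then $\ell\restriction L\notin E$ for some $\ell\in\Lambda_A(p)$, and a sufficiently large condition $q\subseteq\ell$ is as required. Conversely, suppose that such $q$ exists. Since $M_0(q)=\cP(X)$, Claim \ref{exchange} gives a nonempty open set $\Lambda_A(q')\subseteq\Lambda_A(p)$ on which $\ell\restriction L\notin E$. Thus $p\nVdash_A E$.

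Let $\gamma>0$. Write $2^L\setminus E=\bigcup_{m\in\omega}E_m$, where $E_m$ is $\bP_{\nu_m}$, $\nu_m=1+\gamma_m$ and $\gamma_m<\gamma$. Define:
$$H_\gamma(E,a)=\bigcup_{m\in\omega}\ \bigcup_{q}\ \left(M_\gamma(q)\setminus H_{\gamma_m}(E_m,q_{\leq\nu_m})\right),$$
where $q$ runs over all $\nu_m$-complete conditions extending $a$. This is a countable union of members of $\cB_\gamma$, so it belongs to $\Gamma_\gamma$.

Suppose that $p\nVdash_A E$. Borel sets have the Baire property, so there are $m$ and a condition $q\supseteq p$ such that $A$ fits $q$ and $q\Vdash_A E_m$. Extending $q$ along some member of $\Lambda_A(q)$, we may assume that $q$ is $\nu_m$-complete. Then $A\in M_\gamma(q)$ and, by the induction hypothesis, $A\notin H_{\gamma_m}(E_m,q_{\leq\nu_m})$. Hence $A\in H_\gamma(E,a)$.

Conversely, let $m$ and $q$ witness that $A\in H_\gamma(E,a)$, and let $q'\supseteq p$ be given by Claim \ref{exchange}. Then $A$ fits $q'$. Since $q'_{<\nu}=q_{<\nu}$ and $\nu_m<\nu$, the condition $q'$ is $\nu_m$-complete and $q'_{\leq\nu_m}=q_{\leq\nu_m}$. The induction hypothesis gives $q'\Vdash_A E_m$. As $E_m\cap E=\emptyset$, we conclude that $p\nVdash_A E$.
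\end{proof}

Now let $\nu=1+\rho$ and let $p$ be the function on $N_\nu$ constantly equal to $0$. It is a $\nu$-complete condition which neither accepts nor rejects any point, so every $A\subseteq X$ fits $p$. By Claim \ref{nonempty} and \eqref{eqD}, we have $p\nVdash_A D$ for $A\in\I$ and $p\Vdash_A D$ for $A\in\I^\star$. By Claim \ref{definable}, the set $H_\rho(D,p_{\leq\nu})\in\Gamma_\rho$ separates $\I$ from $\I^\star$.
\end{proof}

\begin{theorem}
\label{main}
Let $\I$ be an analytic ideal on $X$, let $\J_x$, for $x\in X$, be analytic ideals and let $w(x)=\rk(\J_x)$. Then:
$$\rk\left(\sum\nolimits_{\I}\J_x\right)=\rk_w(\I).$$
If all $\J_x$ have rank $\beta$, this value is $\beta+\rk(\I)$. In particular, for all analytic ideals $\I$ and $\J$ we have:
$$\rk(\I\otimes\J)=\rk(\J)+\rk(\I).$$
\end{theorem}

\begin{proof}
The sum is the $\I$-limit of the analytic ideals $\J'_x=\{A:\ A_{(x)}\in\J_x\}$, and $\rk(\J'_x)\leq w(x)$ because the map $A\mapsto A_{(x)}$ is continuous. So the formula follows from Lemmas \ref{upper} and \ref{lower}. The remaining statements follow from Proposition \ref{constant}.
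\end{proof}

For instance, $\rk(\I^n)=\rk(\I)\cdot n$ for every analytic ideal $\I$. Lemma \ref{upper} and Proposition \ref{constant} also give $\rk(\lim_{\I}\J_x)\leq\beta+\rk(\I)$ whenever all $\J_x$ have rank at most $\beta$. By Theorem \ref{main}, this bound is attained for every $\I$.

When the ranks of the summands vary, the rank of the sum is not determined by $\I$ and the limit of these ranks along $\I$. Take $\I=\Fin^2$. By Theorem \ref{main} and Proposition \ref{constant} with $\beta=\omega$, the summands $\J_{(n,k)}=\Fin^{n+k+1}$ give a sum of rank $\omega+2$. The summands $\J_{(n,k)}=\Fin^{n+1}$ give a copy of $\sum_{\Fin}\Fin^{n+2}$, which has rank $\omega+1$ by the same two results. In both cases the ranks of the summands tend to $\omega$ along $\I$.

We finish with the application to limits of functions. A real function is of \emph{Borel class $\alpha$} if preimages of open sets are $\bS_{1+\alpha}$. It is shown in \cite{Debs} that, for an analytic ideal $\I$ and a zero-dimensional Polish space $Z$, the $\I$-limits of continuous real functions on $Z$ are exactly the functions of Borel class $\rk(\I)$.

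\begin{corollary}
\label{iterated}
Let $\I$ and $\J$ be analytic ideals and let $Z$ be a zero-dimensional Polish space. Every $(\I\otimes\J)$-limit of continuous real functions on $Z$ is an $\I$-limit of $\J$-limits of continuous real functions on $Z$.
\end{corollary}

\begin{proof}
Let $\alpha=\rk(\I)$ and $\beta=\rk(\J)$, and let $f$ be such a limit. By Theorem \ref{main} and the quoted result, $f$ is of Borel class $\beta+\alpha$. Hence there are countably many sets from $\bigcup_{\gamma<\beta}\bP_{1+\gamma}$ such that $f$ is of Borel class $\alpha$ in every finer metrizable topology in which these sets are open. By \cite[22.18 and 22.20]{Kechris}, there is such a topology $\tau$ which is Polish, zero-dimensional and consists of $\bS_{1+\beta}$ subsets of $Z$. The quoted result, applied to $(Z,\tau)$, shows that $f$ is an $\I$-limit of $\tau$-continuous functions. Each of them is of Borel class $\beta$ on $Z$, so it is a $\J$-limit of continuous functions.
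\end{proof}

\begin{thebibliography}{99}

\bibitem{BBP}
V.~Brattka, M.~de~Brecht, and A.~Pauly, \emph{Closed choice and a uniform low basis theorem}, Ann. Pure Appl. Logic \textbf{163} (2012), 986--1008.

\bibitem{Debs}
G.~Debs and J.~Saint~Raymond, \emph{Filter descriptive classes of Borel functions}, Fund. Math. \textbf{204} (2009), 189--213.

\bibitem{JS}
C.~G. Jockusch, Jr. and R.~I. Soare, \emph{$\Pi^0_1$ classes and degrees of theories}, Trans. Amer. Math. Soc. \textbf{173} (1972), 33--56.

\bibitem{Kechris}
A.~S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics, vol. 156, Springer, New York, 1995.

\bibitem{KR}
A.~Kwela and I.~Rec\l aw, \emph{Rank of $\mathcal{F}$-limits of filter sequences}, J. Math. Anal. Appl. \textbf{398} (2013), 872--878.

\bibitem{LR}
M.~Laczkovich and I.~Rec\l aw, \emph{Ideal limits of sequences of continuous functions}, Fund. Math. \textbf{203} (2009), 39--46.

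\bibitem{LSR}
A.~Louveau and J.~Saint~Raymond, \emph{Borel classes and closed games: Wadge-type and Hurewicz-type results}, Trans. Amer. Math. Soc. \textbf{304} (1987), 431--467.

\bibitem{Miller}
A.~W. Miller, \emph{On the length of Borel hierarchies}, Ann. Math. Logic \textbf{16} (1979), 233--267.

\bibitem{Pelayo}
J.~de~J. Pelayo~G\'omez, \emph{Tree-derived ideals: Fubini iterations, limit amalgamations, and Kat\v{e}tov obstructions}, preprint (2026), arXiv:2607.16572.

\bibitem{SR}
J.~Saint~Raymond, \emph{Fonctions bor\'eliennes sur un quotient}, Bull. Sci. Math. (2) \textbf{100} (1976), 141--147.

\bibitem{Solecki}
S.~Solecki, \emph{Filters and sequences}, Fund. Math. \textbf{163} (2000), 215--228.

\bibitem{Steel}
J.~R. Steel, \emph{Forcing with tagged trees}, Ann. Math. Logic \textbf{15} (1978), 55--74.

\end{thebibliography}

\end{document}
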